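\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\pD}{{}^pD}
\newcommand{\pH}{{}^p\mathcal{H}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Characterizing perverse sheaves on semi-abelian varieties]{A short proof of the characterization of perverse sheaves on semi-abelian varieties}
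\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Maxim and Wang showed that the perverse $t$-structure on a complex semi-abelian variety can be read off from cohomology jump loci. We give a short topological proof of their theorem, by checking that both sides of the equivalence obey the same recursion when one divides by a simple subgroup. The proof uses neither the Mellin transformation nor $\mathcal{D}$-modules, and it covers Schnell's theorem on abelian varieties instead of assuming it. Generic vanishing and the description of simple perverse sheaves with Euler characteristic zero follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Perversity is a local condition on a constructible complex, expressed through its stalks and costalks. On a commutative algebraic group it can often be tested globally, by taking cohomology with coefficients in rank-one local systems. This was discovered by Gabber-Loeser \cite{GL} for affine tori and by Schnell \cite{Sch} for abelian varieties, and Liu-Maxim-Wang \cite{LMW} found the criterion which is valid on every semi-abelian variety. The purpose of this note is to derive their criterion directly from classical facts about constructible sheaves.

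\medskip

Let $G$ be a complex {\it semi-abelian variety}, that is, an extension of an abelian variety by an affine torus. We write $\Char(G)=\Hom(\pi_1(G),\bC^*)$, and $L_\rho$ for the rank-one local system with monodromy $\rho\in\Char(G)$. A bounded algebraically constructible complex $\sF\in D^b_c(G,\bC)$ has {\it cohomology jump loci}
$$\sV^i(G,\sF)=\{\rho\in\Char(G)\mid H^i(G,\sF\otimes L_\rho)\neq0\},$$
all but finitely many of which are empty.

By a {\it subgroup} of $G$ we always mean a closed connected algebraic subgroup $H$. It is again semi-abelian, and we set
$$\delta_{sa}(H)=\dim H,\qquad \delta_a(H)=\text{the dimension of the abelian part of }H.$$
Both numbers are additive in short exact sequences and invariant under isogeny. The characters which are trivial on $\pi_1(H)$ form a subtorus $H^\perp=\Char(G/H)$ of $\Char(G)$, whose cosets are called {\it linear subvarieties}. For a finite union $\sV$ of linear subvarieties, with irreducible components $\rho_jH_j^\perp$, the {\it abelian} and {\it semi-abelian codimensions} of \cite[Definition 6.1]{LMW} are
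\begin{equation}\label{codim}
\codim_a\sV=\min_j\delta_a(H_j),\qquad \codim_{sa}\sV=\min_j\delta_{sa}(H_j),
\end{equation}
with $\min\emptyset=\infty$. These numbers are defined for all jump loci, because each $\sV^i(G,\sF)$ is a finite union of linear subvarieties by the structure theorem of Budur-Wang (see the proof of \cite[Theorem 10.1.1]{BW}).

\subsection{Main results}
We reprove the following statement, which is \cite[Theorem 1.1]{LMW}. For abelian varieties it is due to Schnell \cite[Theorem 7.4]{Sch}.

\begin{theorem}[Liu-Maxim-Wang]\label{main}
For every $\sF\in D^b_c(G,\bC)$:
\begin{enumerate}
\item[(a)] $\sF\in\pD^{\leq0}(G,\bC)$ if and only if $\codim_a\sV^i(G,\sF)\geq i$ for all $i\geq0$;
\item[(b)] $\sF\in\pD^{\geq0}(G,\bC)$ if and only if $\codim_{sa}\sV^i(G,\sF)\geq-i$ for all $i\leq0$.
\end{enumerate}
In particular, $\sF$ is perverse exactly when both families of inequalities hold.
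\end{theorem}

Call a semi-abelian variety $S\neq0$ {\it simple} if its only subgroups are $0$ and $S$. Then $S$ is either $\bC^*$ or a simple abelian variety. Throughout, we put
$$s=\delta_{sa}(S),\qquad e=\delta_a(S),$$
so that $(s,e)=(1,0)$ in the first case and $e=s$ in the second. Every $G\neq0$ has a simple subgroup $S$. Fix one, let $f:G\to G'=G/S$ be the quotient map, and consider the {\it twisted direct images}
$$\Phi_\rho(\sF)=Rf_*(\sF\otimes L_\rho)\in D^b_c(G',\bC),\qquad\rho\in\Char(G).$$
A property is said to hold for {\it $S$-general} $\rho$ if it holds on the preimage of a non-empty Zariski open set under the surjective restriction map $\Char(G)\to\Char(S)$. The main step of the proof is that the functors $\Phi_\rho$ determine the perverse $t$-structure on $G$.

\begin{theorem}\label{rec}
For every $\sF\in D^b_c(G,\bC)$:
\begin{enumerate}
\item[(a)] $\sF\in\pD^{\leq0}$ if and only if $\Phi_\rho(\sF)$ lies in $\pD^{\leq e}$ for all $\rho$ and in $\pD^{\leq0}$ for $S$-general $\rho$;
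\item[(b)] $\sF\in\pD^{\geq0}$ if and only if $\Phi_\rho(\sF)$ lies in $\pD^{\geq-s}$ for all $\rho$ and in $\pD^{\geq0}$ for $S$-general $\rho$.
\end{enumerate}
\end{theorem}

The jump loci of the complexes $\Phi_\rho(\sF)$ are the slices of those of $\sF$ by the fibers of $\Char(G)\to\Char(S)$. Since $S$ is simple, a linear subvariety either lies in one fiber or meets all of them. It follows that the codimensions \eqref{codim} satisfy the very recursion of Theorem \ref{rec} (see Lemma \ref{slice}), and Theorem \ref{main} results by induction on $\dim G$. Both implications, in both parts, come out of this one induction.

\begin{rmk}
The proof in \cite{LMW} takes Schnell's theorem as the base case for the inequalities. For the converse it uses the Mellin transformation and a vanishing theorem of Bhatt-Schnell-Scholze \cite{BSS}, depth estimates for complexes of free modules, the Fourier-Mukai equivalence for $\mathcal{D}$-modules, and an analysis of perverse sheaves with Euler characteristic zero. None of these is needed here, and the structure theorem serves only to give a meaning to the statement (see Remark \ref{nostructure}).

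On abelian varieties, the codimension bounds for perverse sheaves have also been obtained from the Hard Lefschetz theorem in \cite[Theorem 3.1]{BSS} and, for finite and $\ell$-adic coefficients, from the growth of Betti numbers in \cite{RS}. We know of no proof of the full Theorem \ref{main} other than the original one.
\end{rmk}

\begin{rmk}
Several of our ingredients are known. Proposition \ref{simple} goes back to \cite{GL} for $\bC^*$ and to Kr\"amer-Weissauer \cite[Theorem 1.1, Proposition 10.1]{KW} for simple abelian varieties. We include a direct proof, which combines their argument on conormal varieties with the circle-valued Morse functions of \cite{LMW1,EGM} and the cutting argument behind the Novikov inequalities. Proposition \ref{relative}(ii) is a relative generic vanishing theorem, proved fiber by fiber as in \cite[Section 2]{KW}.

Reduction to simple abelian varieties was used by Weissauer \cite{We} for generic vanishing and for sheaves with Euler characteristic zero, and in \cite[Section 5]{LMW2} for the non-vanishing of the Mellin transformation. In particular, the idea of detecting the lowest perverse direct image on a general fiber appears in \cite[Section 5]{We}. For $S=\bC^*$, slices of the jump loci occur in the proof of \cite[Proposition 6.3]{LMW}. What we add is the observation that Theorem \ref{rec} and Lemma \ref{slice} are equivalences which match exactly, so that nothing else is required.
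\end{rmk}

\subsection{Applications}
In \cite{LMW}, the study of simple perverse sheaves with Euler characteristic zero is a step towards Theorem \ref{main}. The order can now be reversed: their description follows from Theorem \ref{main} in a few lines, as does generic vanishing (see Corollaries \ref{gv} and \ref{zero}).

\subsection{Summary}
Section \ref{back} lists the classical results on which we rely.

In Section \ref{secsimple}, we treat perverse sheaves on a simple semi-abelian variety.

In Section \ref{secrel}, we apply this case to the fibers of $f$ and obtain Theorem \ref{rec}.

Section \ref{secmain} completes the proof of Theorem \ref{main}, and Section \ref{secappl} contains the two applications.

\section{Background on constructible complexes}\label{back}

In this section, we state the three facts which we use beyond the formalism of derived functors, Verdier duality $D$ and the perverse $t$-structure. Recall that $\sF\in\pD^{\leq0}$ means that $\dim\supp\sH^j(\sF)\leq-j$ for all $j$, and that $\sF\in\pD^{\geq0}$ means that $D\sF\in\pD^{\leq0}$. Tensoring with a rank-one local system is $t$-exact and does not change Euler characteristics.

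\subsection{Amplitude of direct images}\label{amp}
If the fibers of an algebraic map $f$ have dimension at most $s$, then $Rf_*(\pD^{\geq0})\subset\pD^{\geq-s}$ and $Rf_!(\pD^{\leq0})\subset\pD^{\leq s}$. If $f$ is affine, then $Rf_*(\pD^{\leq0})\subset\pD^{\leq0}$ by Artin's vanishing theorem. See \cite[4.2.4 and 4.1.1]{BBD}.

\subsection{Local triviality}\label{triv}
Let $f:X\to X'$ be a morphism of complex algebraic varieties, and let $\sF\in D^b_c(X,\bC)$. Then $X'$ has a finite partition into smooth irreducible locally closed subvarieties $Y$ with the following property. Every $y\in Y$ has arbitrarily small ball neighborhoods $B\subset Y$ which admit a homeomorphism $f^{-1}(B)\cong B\times f^{-1}(y)$ over $B$, under which
$$\sF|_{f^{-1}(B)}\cong\bC_B\boxtimes\sF|_{f^{-1}(y)}.$$
This is Thom's first isotopy lemma, applied to a stratified compactification of $f$; see \cite[Part I, 1.5--1.7]{GM}. As $B$ is contractible, the same formula holds for $\sF\otimes L$, for every local system $L$ on $X$.

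\subsection{Morse theory}\label{morse}
Let $\sP$ be a perverse sheaf on a smooth connected variety $X$. Its micro-support $\Lambda\subset T^*X$ is a finite union of conormal varieties $\overline{T^*_{Z_{\rm reg}}X}$ of irreducible closed subvarieties $Z\subset X$. If $\Lambda$ is contained in the zero section, then $\sP$ is a shifted local system. The non-degenerate covectors form a smooth dense Zariski open subset $\Lambda^\circ\subset\Lambda$. If $h$ is a holomorphic germ at $x$ and the graph of $dh$ meets $\Lambda^\circ$ transversally at $dh_x$, then the {\it Morse datum} of $\varphi=\re h$,
$$\big(R\Gamma_{\{\varphi\geq\varphi(x)\}}\sP\big)_x,$$
is non-zero and concentrated in degree $0$.

Morse data are assembled by the microlocal Morse lemma. Let $\varphi$ be a proper real analytic function on a complex manifold carrying a perverse sheaf $\sP$, and call $x$ {\it critical} if $d\varphi_x$ lies in the micro-support of $\sP$. If $M=\varphi^{-1}[0,1]$ contains finitely many critical points, none with value $0$ or $1$, then $R\Gamma(M,\varphi^{-1}(0);\sP)$ is an iterated extension of their Morse data. For these statements see \cite[Sections 5.4, 7.5, 8.5 and Theorem 10.3.12]{KS}, or the survey \cite[Section 3]{MS}.

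\section{Perverse sheaves on $\bC^*$ and on simple abelian varieties}\label{secsimple}

In this section, we establish the one geometric statement behind the proof.

\begin{prop}\label{simple}
Let $\sQ\neq0$ be a perverse sheaf on a simple semi-abelian variety $S$.
\begin{enumerate}
\item[(i)] For $\sigma$ in a non-empty Zariski open subset of $\Char(S)$, the groups $H^i(S,\sQ\otimes L_\sigma)$ and $H^i_c(S,\sQ\otimes L_\sigma)$ vanish for all $i\neq0$.
\item[(ii)] If $\chi(S,\sQ)=0$, then $\sQ$ is a shifted local system, and there is a $\sigma\in\Char(S)$ for which both $H^{-s}(S,\sQ\otimes L_\sigma)$ and $H^{e}(S,\sQ\otimes L_\sigma)$ are non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
By duality, it is enough to prove (i) for ordinary cohomology. In (ii), it is enough to prove that $\sQ=E[s]$ for a local system $E$. Indeed, since $\pi_1(S)$ is abelian, some twist $E\otimes L_\sigma$ then has a non-zero unipotent direct summand, hence non-zero invariants and coinvariants. These are its cohomology groups in degrees $0$ and $s+e$, because $S$ is homotopy equivalent to a compact torus of real dimension $s+e$.

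\medskip
\noindent{\it Case 1: $S=\bC^*$.}
Choose a finite set $\Sigma$, with complement $j:U\hookrightarrow S$, such that $\sQ|_U=E_U[1]$ for a local system $E_U$ of rank $r\geq 0$. By perversity, the only cohomology sheaves of $\sQ$ are $\sH^0(\sQ)$, which is supported on $\Sigma$, and $\sH^{-1}(\sQ)$, which is a subsheaf of $j_*E_U$. Together with Artin vanishing, this shows that $H^i(S,\sQ\otimes L_\sigma)=0$ for $i\neq-1,0$, and that
$$H^{-1}(S,\sQ\otimes L_\sigma)\subset H^0(U,E_U\otimes L_\sigma).$$
The last group is zero unless $1$ is an eigenvalue of the monodromy of $E_U\otimes L_\sigma$ along a small loop around the origin. This excludes finitely many $\sigma$, and (i) follows. Next, since $\chi(U)=-|\Sigma|$, we have
$$\chi(S,\sQ)=\sum_{x\in\Sigma}\Big(\big(r-\dim\sH^{-1}(\sQ)_x\big)+\dim\sH^0(\sQ)_x\Big),$$
where all terms are non-negative. If they vanish, then $\sH^0(\sQ)=0$ and $\sH^{-1}(\sQ)=j_*E_U$ is a local system. This gives (ii).

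\medskip
\noindent{\it Case 2: $S$ is a simple abelian variety.}
Let $W$ be the $s$-dimensional space of holomorphic $1$-forms on $S$, so that $T^*S=S\times W$. Let $\Lambda$ be the micro-support of $\sQ$, and let $\gamma:\Lambda\to W$ be the projection, which is proper.

We first show that $\gamma$ is surjective unless $\sQ$ is a shifted local system. Suppose that $\Lambda$ contains $T^*_{Z_{\rm reg}}S$ for some $Z\neq S$. This conormal bundle has dimension $s$ and is not contained in the zero section, so it suffices to see that its fiber over any $\omega\neq0$ is finite. An infinite fiber would give a smooth irreducible locally closed curve $C\subset Z_{\rm reg}$ with $\omega|_C=0$. As $S$ is simple, it is generated by $C-C$, so the map
$$C^{2k}\to S,\qquad(x_1,y_1,\dots,x_k,y_k)\mapsto\textstyle\sum_i(x_i-y_i)$$
is dominant for large $k$. It pulls the invariant form $\omega$ back to zero, which forces $\omega=0$, a contradiction.

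The forms whose real part has integral periods make up a full lattice in $W$, which is Zariski dense. We may therefore choose such a form $\omega\neq0$ which lies outside $\gamma(\Lambda\setminus\Lambda^\circ)$ and is a regular value of $\gamma|_{\Lambda^\circ}$. Its graph meets $\Lambda$ transversally, in the finite set $\gamma^{-1}(\omega)\subset\Lambda^\circ$. Write $\re\omega=d\theta$ with $\theta:S\to\bR/\bZ$, choosing the additive constant so that no point of $\gamma^{-1}(\omega)$ lies over $N=\theta^{-1}(0)$. The second projection $\varphi:S\times_{\bR/\bZ}\bR\to\bR$ is a proper function on a covering space of $S$, and $M=\varphi^{-1}[0,1]$ is the manifold obtained by cutting $S$ along $N$. We keep the notation $\sQ$ for pullbacks of $\sQ$. By Subsection \ref{morse},
\begin{equation}\label{morsegroups}
H^i(M,\varphi^{-1}(0);\sQ)=0\ \text{ for }i\neq0,\qquad\dim H^0(M,\varphi^{-1}(0);\sQ)\geq|\gamma^{-1}(\omega)|.
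\end{equation}

Let $r_0,r_1$ denote restriction to the two copies $\varphi^{-1}(0),\varphi^{-1}(1)$ of $N$, and let $\pi:M\to S$ be the gluing map. For $t\in\bC^*$, the kernel of the surjection $r_0-tr_1:\pi_*\bC_M\to\bC_N$ is a rank-one local system $L_t$ on $S$. Tensoring with $\sQ$, we get an exact sequence of finite-dimensional vector spaces
\begin{equation}\label{wang}
\cdots\to H^i(S,\sQ\otimes L_t)\to H^i(M,\sQ)\xrightarrow{\ r_0-tr_1\ }H^i(N,\sQ)\to H^{i+1}(S,\sQ\otimes L_t)\to\cdots.
\end{equation}
By \eqref{morsegroups}, the map $r_0$ is injective in degrees $i\neq0$ and surjective in degrees $i\neq-1$. The same is then true of $r_0-tr_1$ for small $t$, and for such $t$ we conclude that $H^i(S,\sQ\otimes L_t)=0$ for all $i\neq0$. This vanishing is a Zariski open condition on the character. Indeed, by means of a triangulation of $S$, the groups $H^i(S,\sQ\otimes L_\sigma)$ are computed by a finite complex of matrices whose entries are regular functions of $\sigma$. So (i) holds.

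Finally, \eqref{wang} with $t=1$ and \eqref{morsegroups} yield
$$\chi(S,\sQ)=\chi(M,\sQ)-\chi(N,\sQ)\geq|\gamma^{-1}(\omega)|.$$
If $\chi(S,\sQ)=0$, then $\gamma$ is not surjective, and hence $\sQ$ is a shifted local system.
\end{proof}

\section{Twisted direct images of perverse sheaves}\label{secrel}

In this section, we prove Theorem \ref{rec}. As in the introduction, $S\subset G$ is a simple subgroup and $f:G\to G'=G/S$ is the quotient map. We identify each fiber $S_y=f^{-1}(y)$ with $S$ by a translation. The monodromy of $L_\rho|_{S_y}$ is then the restriction of $\rho$ to $\pi_1(S)$. We begin with the relative form of Proposition \ref{simple}.

\begin{prop}\label{relative}
Let $\sP\neq0$ be a perverse sheaf on $G$.
\begin{enumerate}
\item[(i)] For all $\rho$, we have $\pH^j\Phi_\rho(\sP)=0$ unless $-s\leq j\leq e$.
\item[(ii)] For $S$-general $\rho$, the complex $\Phi_\rho(\sP)$ is perverse.
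\item[(iii)] Either $\Phi_\rho(\sP)\neq0$ for all $\rho$, or there is a $\rho$ for which both $\pH^{-s}\Phi_\rho(\sP)$ and $\pH^{e}\Phi_\rho(\sP)$ are non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
The map $f$ is affine if $S=\bC^*$ and proper otherwise, so (i) is a special case of Subsection \ref{amp}.

For the other two claims, partition $G'$ as in Subsection \ref{triv}. For a point $y$ of a stratum $Y$ of dimension $d$, set $\sQ_y=\sP|_{S_y}[-d]$. Over a small ball $B\subset Y$ around $y$, we have
\begin{equation}\label{product}
(\sP\otimes L_\rho)|_{f^{-1}(B)}\cong\bC_B[d]\boxtimes(\sQ_y\otimes L_\rho)\qquad\text{for all }\rho.
\end{equation}
In particular,
\begin{equation}\label{count}
d+\dim\supp\sH^j(\sQ_y)\leq\dim\supp\sH^{j-d}(\sP)\leq d-j,
\end{equation}
so that $\sQ_y\in\pD^{\leq0}$.

(ii) Pick one point $y$ in each stratum $Y$. By \eqref{product} and the connectedness of $Y$, all stalks of $Rf_!(\sP\otimes L_\rho)$ along $Y$ are isomorphic to $R\Gamma_c(S_y,\sQ_y\otimes L_\rho)[d]$. Apply Proposition \ref{simple}(i) to the finitely many non-zero perverse sheaves $\pH^k(\sQ_y)$, all of which have $k\leq0$. We find that for $S$-general $\rho$ these stalks vanish in degrees greater than $-d$. Thus $Rf_!(\sP\otimes L_\rho)\in\pD^{\leq0}$ for $S$-general $\rho$. The same statement for $D\sP$ gives
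$$\Phi_\rho(\sP)\cong D\,Rf_!(D\sP\otimes L_{\rho^{-1}})\in\pD^{\geq0}$$
for $S$-general $\rho$. The opposite bound $\Phi_\rho(\sP)\in\pD^{\leq0}$ follows from $Rf_*=Rf_!$ when $f$ is proper, and from (i) when $S=\bC^*$.

(iii) Among the strata over which $\sP$ is non-zero, let $Y$ be one of the largest dimension $d$, and choose $y\in Y$ outside the closures of the others. Over a small neighborhood of $y$ in $G'$, the complex $\sP$ is then the extension by zero of $\bC_B[d]\boxtimes\sQ_y$ from the closed subset $f^{-1}(B)$. Hence $D\sP$ is there the extension by zero of $\bC_B[d]\boxtimes D\sQ_y$, and the count \eqref{count} for $D\sP$ shows that $D\sQ_y\in\pD^{\leq0}$. So $\sQ_y$ is a non-zero perverse sheaf. Moreover, by \eqref{product}, near $y$ the complex $\Phi_\rho(\sP)$ is the extension by zero of $\bC_B[d]\otimes R\Gamma(S_y,\sQ_y\otimes L_\rho)$. Therefore
$$H^j(S_y,\sQ_y\otimes L_\rho)\neq0\ \Longrightarrow\ \pH^j\Phi_\rho(\sP)\neq0.$$
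If $\chi(S_y,\sQ_y)\neq0$, then every twist of $\sQ_y$ has non-zero cohomology, and the first alternative holds. Otherwise the second one holds, with $\rho$ any extension to $\pi_1(G)$ of the character provided by Proposition \ref{simple}(ii).
\end{proof}

The passage from perverse sheaves to complexes is formal.

\begin{proof}[Proof of Theorem \ref{rec}]
We may assume that $\sF\neq0$. Let $u$ and $v$ be the smallest and the largest $k$ such that $\sP^k:=\pH^k(\sF)$ is non-zero, and consider the spectral sequence
$$E_2^{j,k}=\pH^j\Phi_\rho(\sP^k)\ \Longrightarrow\ \pH^{j+k}\Phi_\rho(\sF).$$
By Proposition \ref{relative}(i), it is confined to the rectangle $[-s,e]\times[u,v]$. Thus, for all $\rho$, the perverse cohomology of $\Phi_\rho(\sF)$ lies in degrees $[u-s,v+e]$, and at the two corners we have
\begin{equation}\label{corners}
\pH^{u-s}\Phi_\rho(\sF)\cong\pH^{-s}\Phi_\rho(\sP^u),\qquad\pH^{v+e}\Phi_\rho(\sF)\cong\pH^{e}\Phi_\rho(\sP^v).
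\end{equation}
By Proposition \ref{relative}(ii), for $S$-general $\rho$ it is confined to the column $j=0$, so that
\begin{equation}\label{column}
\pH^k\Phi_\rho(\sF)\cong\Phi_\rho(\sP^k)\qquad\text{for all }k.
\end{equation}
The ``only if'' parts of (a) and (b) follow.

Conversely, assume the conditions on $\Phi_\rho(\sF)$ in (a), and apply Proposition \ref{relative}(iii) to $\sP^v$. Under the first alternative, \eqref{column} gives $v\leq0$. Under the second, \eqref{corners} gives $v+e\leq e$. In both cases $\sF\in\pD^{\leq0}$. Likewise, the conditions in (b) and Proposition \ref{relative}(iii) for $\sP^u$ give $u\geq0$ or $u-s\geq-s$, and so $\sF\in\pD^{\geq0}$.
\end{proof}

\section{Characterization by cohomology jump loci}\label{secmain}

In this section, we prove the counterpart of Theorem \ref{rec} for linear subvarieties and deduce Theorem \ref{main}. For a subset $\sV\subset\Char(G)$ and $\rho\in\Char(G)$, define the {\it slice}
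$$\sV_\rho=\rho^{-1}\sV\cap S^\perp\subset S^\perp=\Char(G').$$
The projection formula gives $H^i(G',\Phi_\rho(\sF)\otimes L_\tau)\cong H^i(G,\sF\otimes L_{\rho\tau})$ for $\tau\in\Char(G')$, whence
\begin{equation}\label{proj}
\sV^i(G',\Phi_\rho(\sF))=\sV^i(G,\sF)_\rho.
\end{equation}

Note that an inclusion $\rho_1H_1^\perp\subset\rho_2H_2^\perp$ implies $\pi_1(H_2)\subset\pi_1(H_1)$. It therefore implies $H_2\subset H_1$, since the fundamental group of a semi-abelian variety spans its Lie algebra over $\bC$. Consequently, the minima in \eqref{codim} can be computed from any presentation of $\sV$ as a finite union of linear subvarieties.

\begin{lemma}\label{slice}
Let $\sV\subset\Char(G)$ be a finite union of linear subvarieties. Then so is every slice $\sV_\rho\subset\Char(G')$. Moreover, for $\bullet\in\{a,sa\}$ and $k\in\bZ$, we have $\codim_\bullet\sV\geq k$ if and only if
$$\codim_\bullet\sV_\rho\geq k-\delta_\bullet(S)\ \text{ for all }\rho,\quad\text{and}\quad\codim_\bullet\sV_\rho\geq k\ \text{ for $S$-general }\rho.$$
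\end{lemma}

\begin{proof}
Each side of the equivalence holds for a finite union exactly when it holds for all its members. So we may assume that $\sV=\rho_0H^\perp$, and then $\codim_\bullet\sV=\delta_\bullet(H)$. As $S$ is simple, either $S\subset H$ or $S\cap H$ is finite.

Suppose that $S\subset H$. If $\rho$ and $\rho_0$ agree on $\pi_1(S)$, then $\sV_\rho$ is a coset of $(H/S)^\perp$, and $\codim_\bullet\sV_\rho=\delta_\bullet(H)-\delta_\bullet(S)$. For all other $\rho$, and in particular for $S$-general $\rho$, the slice is empty. The equivalence follows in this case.

Suppose that $S\cap H$ is finite. Then $\pi_1(S)$ injects into $\pi_1(G/H)$, so $H^\perp\to\Char(S)$ is surjective, and every slice is a coset of $H^\perp\cap S^\perp$. This is the group of characters of $\pi_1(G')$ which are trivial on $f_*\pi_1(H)$. Since $H\to f(H)$ is an isogeny, it contains $f(H)^\perp$ with finite index. Hence every $\sV_\rho$ is a non-empty finite union of cosets of $f(H)^\perp$, and $\codim_\bullet\sV_\rho=\delta_\bullet(f(H))=\delta_\bullet(H)$. The equivalence follows again.
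\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Codimensions are non-negative, so in both (a) and (b) we may let $i$ run through all integers. We argue by induction on $\dim G$. If $G$ is a point, both codimensions of $\sV^i(G,\sF)$ equal $0$ when $H^i(\sF)\neq0$ and $\infty$ otherwise, and the assertions are clear.

If $G\neq0$, choose a simple subgroup $S$. The induction hypothesis for the shifts of $\Phi_\rho(\sF)$, combined with \eqref{proj}, says that for every $\rho$ and every integer $c$,
\begin{align*}
\Phi_\rho(\sF)\in\pD^{\leq c}\ &\iff\ \codim_a\sV^i(G,\sF)_\rho\geq i-c\ \text{ for all }i,\\
\Phi_\rho(\sF)\in\pD^{\geq-c}\ &\iff\ \codim_{sa}\sV^i(G,\sF)_\rho\geq-i-c\ \text{ for all }i.
\end{align*}
Only finitely many jump loci are non-empty, so the quantifiers ``for all $i$'' and ``for $S$-general $\rho$'' can be interchanged. By Theorem \ref{rec}(a) and the first line with $c=e$ and $c=0$, we see that $\sF\in\pD^{\leq0}$ if and only if, for every $i$,
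$$\codim_a\sV^i(G,\sF)_\rho\geq i-e\ \text{ for all }\rho,\quad\text{and}\quad\codim_a\sV^i(G,\sF)_\rho\geq i\ \text{ for $S$-general }\rho.$$
Since $e=\delta_a(S)$, Lemma \ref{slice} identifies this condition with $\codim_a\sV^i(G,\sF)\geq i$. This proves (a). Part (b) follows in the same way from Theorem \ref{rec}(b), the second line with $c=s=\delta_{sa}(S)$ and $c=0$, and Lemma \ref{slice} with $k=-i$.
\end{proof}

\begin{rmk}\label{nostructure}
By \eqref{proj} and Lemma \ref{slice}, linearity of the jump loci passes from $\sF$ to the complexes $\Phi_\rho(\sF)$, and it was not used for any other complex. Thus, independently of \cite{BW}, the argument proves Theorem \ref{main} for every $\sF$ for which the codimensions in its statement are defined.
\end{rmk}

\section{Applications}\label{secappl}

In this section, we recover two known results from Theorem \ref{main}. The first is the generic vanishing theorem, for which see \cite[Theorem 1.1]{KW}, \cite[Corollary 7.5]{Sch} and \cite[Theorem 2.1]{Kra}. The inequality $\chi\geq0$ is due to Franecki-Kapranov \cite[Corollary 1.4]{FK}.

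\begin{cor}\label{gv}
Let $\sP$ be a perverse sheaf on $G$. For $\rho$ in a non-empty Zariski open subset of $\Char(G)$, we have $H^i(G,\sP\otimes L_\rho)=0$ for $i\neq0$, and hence $\chi(G,\sP)=\dim H^0(G,\sP\otimes L_\rho)\geq0$.
\end{cor}

\begin{proof}
Both codimensions of $\Char(G)$ itself are zero. By Theorem \ref{main}, the closed subset $\sV^i(G,\sP)$ is therefore proper for $i\neq0$.
\end{proof}

The second is the main assertion of \cite[Theorem 1.5]{LMW}, which extends \cite[Theorem 5.1.1]{GL}, \cite[Theorem 2]{We} and \cite[Theorem 7.6]{Sch}. The last step of the proof is the one used in \cite{LMW}.

\begin{cor}\label{zero}
Every simple perverse sheaf $\sP$ on $G$ has the form $L\otimes q^*\sP'[\dim H]$, where $L$ is a rank-one local system, $q:G\to G/H$ is the quotient by a subgroup, and $\sP'$ is a simple perverse sheaf with $\chi(G/H,\sP')>0$. If $\chi(G,\sP)=0$, then $H\neq0$.
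\end{cor}

\begin{proof}
Theorem \ref{main}(b) applies to $\sP\in\pD^{\geq0}$ and to $\sP[1]\notin\pD^{\geq0}$, so one of the inequalities for $\sP$ is an equality. In other words, there are $\rho$ and $H$ such that $\rho H^\perp\subset\sV^{-d}(G,\sP)$, where $d=\dim H$. Put $\sK=Rq_*(\sP\otimes L_\rho)$ and $\sP'=\pH^{-d}(\sK)$. Corollary \ref{gv}, applied to the perverse cohomology sheaves of $\sK$, shows that for general $\tau\in H^\perp$,
$$\chi(G/H,\sP')=\dim H^{-d}(G/H,\sK\otimes L_\tau)=\dim H^{-d}(G,\sP\otimes L_{\rho\tau})>0.$$
Since $q$ is smooth with connected fibers of dimension $d$, the functor $q^*[d]$ is exact and fully faithful on perverse sheaves, and the adjunction map $q^*\sP'[d]\to\sP\otimes L_\rho$ is injective \cite[4.2.5, 4.2.6]{BBD}. Its target is simple, so this map is an isomorphism and $\sP'$ is simple. Finally, if $H=0$, then $\chi(G,\sP)=\chi(G,\sP')>0$.
\end{proof}

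\end{document}
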